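\documentclass[a4paper,12pt]{article}
\usepackage{amsfonts,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1 \rangle}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Fq}{F^{\rm q}}
\newcommand{\Fc}{F^{\rm c}}
\newcommand{\Fr}{F^{\rm c,red}}

\begin{document}
\title{A short proof of global existence and energy decay for dissipative
systems of semilinear wave equations in two space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}
Katayama, Matsumura and Sunagawa proved small data global existence for
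two-dimensional semilinear wave systems under the quadratic null condition and
an Agemi-type condition on the cubic terms, as well as logarithmic decay of the
energy when the latter condition is strict. We give a short proof of both
results. It rests on one energy inequality on hyperboloids and one ordinary
differential inequality.

\section{Introduction and the main result}

This note is concerned with the Cauchy problem
\begin{gather}
 \Box u=F(\pa u),\qquad (t,x)\in(0,\infty)\times\R^2, \label{eq}\\
 u(0,x)=\eps f(x),\quad \pa_tu(0,x)=\eps g(x),\qquad x\in\R^2. \label{data}
\end{gather}
Here $u$ takes values in $\R^N$, $\Box=\pa_t^2-\pa_1^2-\pa_2^2$,
$\pa=(\pa_0,\pa_1,\pa_2)$ with $\pa_0=\pa_t$, the functions $f,g$ are in
$C_0^\infty(\R^2;\R^N)$, and $\eps>0$ is small. The nonlinearity
$F\in C^\infty(\R^{3N};\R^N)$ has the expansion
$$
 F(p)=\Fq(p)+\Fc(p)+O(|p|^4)\qquad (p\to0),
$$
where $\Fq$ and $\Fc$ are homogeneous polynomials of degree two and three. For
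$\omega\in\Sph^1$ and $Y\in\R^N$ we write $\hat\omega=(-1,\omega_1,\omega_2)$,
$\hat\omega Y=(\hat\omega_aY_j)_{a,j}\in\R^{3N}$ and
$\Fr(\omega,Y)=\Fc(\hat\omega Y)$. The {\it quadratic null condition} reads
\begin{equation}\label{null}
 \Fq(\hat\omega Y)=0,\qquad (\omega,Y)\in\Sph^1\times\R^N.
\end{equation}

When \eqref{null} holds and $\Fr$ vanishes identically, small solutions are
global by the work of Alinhac \cite{Ali} and Hoshiga \cite{Hos06}. For $N=1$
and $\Fq=0$, Hoshiga \cite{Hos08} and Kubo \cite{Ku} showed that Agemi's sign
condition $Y\Fr(\omega,Y)\ge0$ is enough, and Katayama, Murotani and Sunagawa
\cite{KMuS} obtained decay of the energy when the sign is strict. Katayama,
Matsumura and Sunagawa \cite{KMS} extended all of this to systems by means of
the following condition.

\begin{enumerate}
\item[(Ag)] For some continuous map $\cA$ from $\Sph^1$ to the positive-definite
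symmetric $N\times N$ matrices, $Y\cdot\cA(\omega)\Fr(\omega,Y)\ge0$ holds on
$\Sph^1\times\R^N$.
\end{enumerate}

Our purpose is to reprove their two theorems. We write
$\|u(t)\|_E^2=\frac12\int_{\R^2}|\pa u(t,x)|^2dx$.

\begin{thm}[\cite{KMS}]\label{T1}
Assume \eqref{null} and {\rm(Ag)}, and let $f,g\in C_0^\infty(\R^2;\R^N)$. There
is $\eps_0>0$ such that \eqref{eq}--\eqref{data} has a unique solution
$u\in C^\infty([0,\infty)\times\R^2;\R^N)$ whenever $0<\eps\le\eps_0$.
\end{thm}

\begin{thm}[\cite{KMS}]\label{T2}
Assume moreover that
\begin{equation}\label{strict}
 Y\cdot\cA(\omega)\Fr(\omega,Y)\ne0
 \qquad\text{for }\omega\in\Sph^1,\ Y\ne0.
\end{equation}
Then to each $\delta>0$ corresponds a constant $C$ such that, for all
sufficiently small $\eps$,
$$
 \|u(t)\|_E\le\frac{C\eps}{(1+\eps^2\log(t+2))^{\frac14-\delta}},\qquad t\ge0.
$$
\end{thm}

\begin{rem}
The pointwise estimate for $\pa u$ found in \cite{KMS} is also recovered, see
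\eqref{point}. In addition, the smallness of $\eps$ in Theorem~\ref{T2} need
not depend on $\delta$, see Remark~\ref{uniform}.
\end{rem}

The proof in \cite{KMS} commutes the equation with at least nine vector fields
taken from a family of seven. It uses Alinhac's ghost weight inequality with an
induction on the order, two rounds of H\"ormander's $L^1$--$L^\infty$ estimate,
a division of space-time into two regions, and profile equations for $u$ and
for its higher derivatives, which require a second induction. Later work has
treated degenerate dissipation \cite{NS,NST} and coupling with Klein--Gordon
equations \cite{Che}, but we know of no substantially shorter proof of the
theorems above.

None of these steps is needed here. Put $s=(t^2-|x|^2)^{1/2}$, and let $\Gamma$
consist of the scaling, the boosts and the rotation. The main observation is
that, under \eqref{null}, $stF(\pa u)$ is a function of
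$$
 W=(s\pa u,\Gamma u)
$$
which has bounded coefficients and vanishes to second order at $W=0$. The energy
of $s^{1/2}u$ on the hyperboloids $s={\rm const.}$ controls $W$ with exactly the
weight that the equation requires. So, once $W$ is small in $L^\infty$, a single
application of Gronwall's lemma bounds the energy with four boosts, and
Sobolev's inequality makes $\Gamma u$ decay like a power of $s$. What remains of
$W$ is $s\pa_tu$. It satisfies an ordinary differential equation, valid
throughout the support of $u$, to which (Ag) applies.

The individual tools are not new. The use of hyperboloids goes back to
Klainerman \cite{Kla85}, and Sobolev inequalities involving only boosts are in
LeFloch--Ma \cite{LM} and Wong \cite{Won}. For interpolation inequalities on
hyperboloids see Abbrescia--Wong \cite{AW}. The passage to the shifted wave
equation on hyperbolic space was used by Tataru \cite{Tat}, and related weighted
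energies appear in LeFloch--Oliver--Tsutsumi \cite{LOT}. The identity
\eqref{transport} and its integration along hyperbolas are a form of a device of
Ma \cite[Section 4]{Ma}. The use of $V\cdot\cA V$ as a Lyapunov function for a
profile equation comes from \cite{KMaS,KMS}, and the last integration in
Section~\ref{S4} follows \cite{KMS}. Our contribution is the way these tools are
combined. The analytic facts quoted without proof are the local theory of
semilinear wave equations and the Sobolev and Gagliardo--Nirenberg inequalities
on a disc and an annulus.

\section{Preliminaries}

\subsection{Hyperboloidal coordinates and vector fields}

Choose $s_0\ge2$ so that $f$ and $g$ are supported in $|x|\le s_0-1$. From now
on we translate time so that the data are given at $t=s_0$. The solution then
vanishes outside
$$
 \cK=\{(t,x);\ t\ge s_0,\ |x|\le t-1\}.
$$
For $t>|x|$ we set
$$
 s=(t^2-|x|^2)^{1/2},\qquad y=\frac xs,\qquad \kappa=\frac t{s^2}=\frac{\jb y}s,
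$$
where $\jb y=(1+|y|^2)^{1/2}=t/s$. Note that
\begin{equation}\label{kappa}
 s^{-1}\le\kappa\le(t-|x|)^{-1}\le1\qquad\text{in }\cK.
\end{equation}
In particular $t\le s^2$ and $|y|\le s$ in $\cK$. In this section $\psi$ and $u$
are smooth functions of $(s,y)\in[s_0,s_*)\times\R^2$ that vanish outside $\cK$.
They have compact support in $y$, and pointwise estimates for them need only be
checked in $\cK$. The letter $C$ stands for constants independent of $\eps$,
$s_*$ and the point under consideration.

We use the vector fields $\Gamma=(S,L_1,L_2,\Omega)$ and $D$, given by
\begin{align*}
 S&=t\pa_t+x\cdot\nabla_x=s\pa_s, &
 L_i&=t\pa_i+x_i\pa_t=\jb y\pa_{y_i},\\
 \Omega&=x_1\pa_2-x_2\pa_1=\frac{x_1L_2-x_2L_1}t, &
 D&=y\cdot\nabla_y=\frac{x_1L_1+x_2L_2}t.
\end{align*}
By the chain rule,
\begin{gather}
 \pa_t=\kappa(S-D),\qquad \pa_i=t^{-1}(L_i-x_i\pa_t), \label{partial}\\
 s^2\Box=S^2+S-\Delta_{\mathbb H},\qquad
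 \Delta_{\mathbb H}=\Delta_y+D^2+D. \label{box}
\end{gather}
Let $\omega\in\Sph^1$ satisfy $x=|x|\omega$ (it is arbitrary if $x=0$). From
\eqref{partial} we get
\begin{equation}\label{good}
 |\pa\psi|\le C\kappa|\Gamma\psi|,\qquad
 |s\pa\psi+\hat\omega\,s\pa_t\psi|\le C|\Gamma\psi|,
\end{equation}
the second because
$s\pa_i+\omega_is\pa_t=\frac stL_i+\omega_i\frac{t-|x|}s(S-D)$.

For a word $I=(i_1,\dots,i_l)$ in the letters $1,2$, possibly empty, we put
$L^I=L_{i_1}\cdots L_{i_l}$ and $|I|=l$. The $L_i$ commute with $\Box$, with $S$
and with multiplication by $s$. Taking the commutator with $L_i$ preserves the
linear span of the $\pa_a$, and also that of the components of $\Gamma$.
Together with \eqref{partial}, this gives
\begin{equation}\label{comm}
 |L^I(s\pa\psi)|+|L^I\Gamma\psi|
 \le C\jb y\sum_{|J|\le|I|}
 \bigl(|SL^J\psi|+|\nabla_yL^J\psi|+|DL^J\psi|\bigr).
\end{equation}
Since $L^It$ is one of $0,t,x_1,x_2$, we also have
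\begin{equation}\label{weights}
 |L^I\kappa|\le\kappa,\qquad |L^I\jb y^{-1}|\le C\jb y^{-1}.
\end{equation}

For functions of $y$, we denote by $(\cdot,\cdot)$ and $\|\cdot\|$ the inner
product and the norm of $L^2(\R^2;dy/\jb y)$, and by $\|\cdot\|_\infty$ the
supremum norm.

\begin{lem}\label{Sob}
Let $h\in C_0^\infty(\R^2_y)$ be vector-valued. Then
\begin{equation}\label{sob}
 \|h\|_\infty\le C\sum_{|I|\le2}\|L^Ih\|.
\end{equation}
If $2\le m\le4$ and $|I_1|+\dots+|I_m|\le4$, then
\begin{equation}\label{moser}
 \bigl\|\jb y^{-1}|L^{I_1}h|\cdots|L^{I_m}h|\bigr\|
 \le C\|h\|_\infty^{m-1}\sum_{|I|\le4}\|\jb y^{-1}L^Ih\|.
\end{equation}
\end{lem}

These are the usual Sobolev and Moser inequalities, rescaled to dyadic annuli.
The details are in the appendix.

\subsection{The energy estimate and the null condition}

Fix $\mu\in(0,1/2)$, on which the constants may depend. With
$\phi=s^{1/2}\psi$, we define
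\begin{align*}
 E[\psi](s)&=\|S\phi\|^2+\|\nabla_y\phi\|^2+\|D\phi\|^2
   -\Bigl(\frac14-\mu^2\Bigr)\|\phi\|^2,\\
 \|\psi\|_*&=\|\psi\|+\|S\psi\|+\|\nabla_y\psi\|+\|D\psi\|.
\end{align*}

\begin{lem}\label{Energy}
We have $C^{-1}s\|\psi\|_*^2\le E[\psi]\le Cs\|\psi\|_*^2$ and
$$
 s\frac d{ds}E[\psi]\le\mu E[\psi]+2E[\psi]^{1/2}\|s^{5/2}\Box\psi\|.
$$
\end{lem}

\begin{proof}
Since $\nabla_y\cdot(y/\jb y)\ge1/\jb y$, integration by parts gives
$\|\phi\|^2\le-2(\phi,D\phi)$. Hence $\|D\phi\|^2\ge\frac14\|\phi\|^2$, which is
the spectral gap of the hyperbolic plane, and
$$
 E[\psi]\ge\|S\phi\|^2+\|\nabla_y\phi\|^2+\mu^2\|\phi\|^2.
$$
The first claim follows, as $\|D\phi\|^2\le E[\psi]+\frac14\|\phi\|^2$ and
$S\phi=s^{1/2}(S\psi+\psi/2)$. Next, \eqref{box} gives
$(S^2-\Delta_{\mathbb H}-\frac14)\phi=s^{5/2}\Box\psi$, and integration by parts
gives
$$
 (-\Delta_{\mathbb H}\phi,S\phi)=(\nabla_y\phi,\nabla_yS\phi)+(D\phi,DS\phi).
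$$
Therefore
$$
 s\frac d{ds}E[\psi]=2(S\phi,s^{5/2}\Box\psi)+2\mu^2(S\phi,\phi),
$$
and the last term is at most $\mu(\|S\phi\|^2+\mu^2\|\phi\|^2)\le\mu E[\psi]$.
\end{proof}

For the rest of this section, $u$ solves $\Box u=F(\pa u)$ and \eqref{null}
holds. We put
$$
 P=s\pa u,\qquad V=s\pa_tu,\qquad W=(P,\Gamma u).
$$
A quadratic form that vanishes on the light cone is a multiple of the Minkowski
form. So each component of $\Fq(\pa u)$ is a linear combination of the null
forms $Q_0(u_k,u_l)$ and $Q_{ab}(u_k,u_l)$, where
$Q_0(v,w)=\pa_tv\,\pa_tw-\nabla_xv\cdot\nabla_xw$ and
$Q_{ab}(v,w)=\pa_av\,\pa_bw-\pa_bv\,\pa_aw$. These satisfy the elementary
identities (cf.\ \cite{Kla86})
\begin{align*}
 tQ_0(v,w)&=\pa_tv\,Sw-L_1v\,\pa_1w-L_2v\,\pa_2w,\\
 tQ_{0i}(v,w)&=\pa_tv\,L_iw-L_iv\,\pa_tw,\\
 tQ_{12}(v,w)&=L_1v\,\pa_2w-L_2v\,\pa_1w-\pa_tv\,\Omega w.
\end{align*}
Consequently there is a bilinear map $B$ with constant coefficients such that
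\begin{equation}\label{key}
 stF(\pa u)=B(P,\Gamma u)+\kappa\widetilde F_s(P),\qquad
 \widetilde F_s(p):=s^3(F-\Fq)(p/s).
\end{equation}
Taylor's formula shows that, uniformly for $s\ge1$ and $|p|\le1$,
\begin{equation}\label{taylor}
 |\pa_p^\beta\widetilde F_s(p)|\le C_\beta|p|^{\max\{3-|\beta|,0\}},\qquad
 |\widetilde F_s(p)-\Fc(p)|\le Cs^{-1}|p|^4.
\end{equation}

\begin{lem}\label{Tame}
If $|W|\le1$, then
$$
 \sum_{|I|\le4}\|s^2L^IF(\pa u)\|\le C\|W(s)\|_\infty\sum_{|I|\le4}\|L^Iu\|_*.
$$
\end{lem}

\begin{proof}
The function $s^2F(\pa u)$ is $\jb y^{-1}$ times the right-hand side of
\eqref{key}. Apply $L^I$ with $|I|\le4$, and use \eqref{weights},
\eqref{taylor} and $\kappa\le1$. By the Leibniz and chain rules,
$|s^2L^IF(\pa u)|$ is bounded by a finite sum of terms
$$
 C\jb y^{-1}|L^{I_1}W|\cdots|L^{I_m}W|,\qquad
 2\le m\le4,\quad |I_1|+\dots+|I_m|\le4.
$$
Now apply \eqref{moser} with $h=W(s,\cdot)$, and then \eqref{comm}.
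\end{proof}

\subsection{The profile equation}

\begin{lem}\label{Profile}
If $|W|\le1$ and $x=|x|\omega$ with $\omega\in\Sph^1$, then
$$
 \bigl|(S+D)V+\kappa\Fr(\omega,V)\bigr|
 \le C\bigl(|\Gamma u|+|L_1^2u|+|L_2^2u|\bigr).
$$
\end{lem}

\begin{proof}
We have $V=\jb y(S-D)u$, $D\jb y=\jb y-\jb y^{-1}$ and
$L_1^2+L_2^2=\jb y^2\Delta_y+D$. Moreover, \eqref{box} can be written as
$s^2\Box=(S+D+1)(S-D)-\Delta_y$. Thus
\begin{align}
 (S+D)V&=\jb y(S+D+1)(S-D)u-\jb y^{-1}(S-D)u\nonumber\\
 &=st\,\Box u+\jb y^{-1}(L_1^2+L_2^2-S)u. \label{transport}
\end{align}
We insert \eqref{key} for $st\,\Box u$. Clearly $|B(P,\Gamma u)|\le C|\Gamma u|$.
Since $\Fr(\omega,V)=-\Fc(-\hat\omega V)$, it follows from \eqref{taylor},
\eqref{good} and $\kappa\le1$ that
$$
 \kappa|\widetilde F_s(P)+\Fr(\omega,V)|
 \le C\bigl(s^{-1}|P|+|P+\hat\omega V|\bigr)\le C|\Gamma u|.
$$
This proves the lemma.
\end{proof}

The integral curves of $S+D$ are the curves $s\mapsto(s,y)=(s,sz)$ with fixed
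$z\in\R^2$, and $S+D$ acts on them as $s\,d/ds$. Along such a curve we can keep
$\omega$ constant, and $\kappa=(s^{-2}+|z|^2)^{1/2}$ is decreasing.

\section{Proof of the small data global existence}

We recall the standard local theory of semilinear wave equations with smooth
coefficients (see \cite[Section 6.4]{Hor} and \cite[Chapter 9]{Rin}). Smooth
compactly supported data on a spacelike slice determine a unique local smooth
solution, which obeys finite propagation speed. It can be continued as long as
its Cauchy data on the slices stay bounded in $H^5\times H^4$. On any fixed
bounded time interval, the solution with data $(\eps f,\eps g)$ exists for small
$\eps$ and is $O(\eps)$ in any given $C^k$ norm.

In particular, for small $\eps$ our solution exists for $s_0\le t\le s_0^2+1$.
By \eqref{kappa} this strip contains $\cK\cap\{s^2\le s_0^2+1\}$. Hence, setting
$$
 \cE(s)=\sum_{|I|\le4}E[L^Iu](s),
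$$
we have
\begin{equation}\label{start}
 \cE(s_0)\le C\eps^2,\qquad \|W(s_0)\|_\infty\le C\eps,\qquad
 |\pa u|\le C\eps\ \text{ in }\cK\cap\{s\le s_0\}.
\end{equation}
For $s\ge s_0$ we solve the equation in the coordinates $(s,y)$. By
\eqref{partial} and \eqref{box}, it is again a semilinear wave equation with
smooth coefficients, and the slices $s={\rm const.}$ are spacelike. The solution
still vanishes outside $\cK$.

\begin{prop}\label{Apriori}
Assume \eqref{null} and {\rm(Ag)}, and let $0<\mu<1/2$. There are constants
$\eps_1\in(0,1]$ and $M>0$ with the following property. If $0<\eps\le\eps_1$,
and if the solution exists and satisfies $|W|\le\sqrt\eps$ for $s_0\le s<s_*$,
then
\begin{equation}\label{after}
 \cE(s)\le M\eps^2s^{2\mu},\qquad |W|\le M\eps\kappa^{\frac12-\mu}
 \qquad\text{for }s_0\le s<s_*.
\end{equation}
\end{prop}

Let us first deduce Theorem~\ref{T1}. Take any $\mu\in(0,1/2)$, and let $s_*$ be
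the supremum of the numbers $\sigma$ such that the solution exists and satisfies
$|W|\le\sqrt\eps$ for $s_0\le s<\sigma$. For small $\eps$ we have $s_*>s_0$ by
\eqref{start}. Suppose that $s_*<\infty$. The solution is then supported in
$|y|\le s_*$, so the bound for $\cE$ keeps $(u,\pa_su)$ bounded in
$H^5\times H^4$, and $u$ extends beyond $s_*$. Since $\kappa\le1$ in $\cK$, we
also have $|W|\le M\eps\le\sqrt\eps/2$ up to $s=s_*$ if $\eps$ is small. By
continuity, this contradicts the definition of $s_*$.

Thus $s_*=\infty$. The solutions in the strip and in $\{s\ge s_0\}$ agree where
both are defined. Extended by zero outside $\cK$, they form a smooth solution
for all $t\ge s_0$, which is unique by the local theory. This proves
Theorem~\ref{T1}, and shows that \eqref{after} holds for all $s\ge s_0$.

\begin{proof}[Proof of Proposition~\ref{Apriori}]
\mbox{}\smallskip

\noindent{\bf Step 1: The energy.}
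Since $\Box L^Iu=L^IF(\pa u)$, Lemmas~\ref{Energy} and \ref{Tame} give
\begin{equation}\label{gronwall}
 s\,\cE'(s)\le\bigl(\mu+C_*\|W(s)\|_\infty\bigr)\cE(s)
\end{equation}
with a constant $C_*$. Choose $\eps_1$ so small that \eqref{start} holds and
$C_*\sqrt{\eps_1}\le\mu$. Then Gronwall's lemma yields
\begin{equation}\label{Ebound}
 \cE(s)\le C\eps^2s^{2\mu}.
\end{equation}

\noindent{\bf Step 2: Decay of $\Gamma u$.}
We apply \eqref{sob} to $Su$ and to $L^Iu$ with $|I|\le2$, recalling that
$|\Omega u|\le|L_1u|+|L_2u|$. By Lemma~\ref{Energy} and \eqref{Ebound},
\begin{equation}\label{Gamma}
 |\Gamma u|+|L_1^2u|+|L_2^2u|\le Cs^{-1/2}\cE(s)^{1/2}\le C\eps s^{\mu-\frac12}.
\end{equation}

\noindent{\bf Step 3: The estimate for $V$.}
Let $c_0$ be the minimum of $Y\cdot\cA(\omega)\Fr(\omega,Y)$ on the compact set
$\{(\omega,Y);\ Y\cdot\cA(\omega)Y=1\}$. By (Ag), $c_0\ge0$. Fix a point $(s,y)$
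of $\cK$ with $s_0\le s<s_*$, and write $z=y/s=|z|\omega$ with
$\omega\in\Sph^1$. For $s_0\le\sigma\le s$ put
$$
 \Phi(\sigma)=\bigl(V\cdot\cA(\omega)V\bigr)^{1/2}(\sigma,\sigma z).
$$
This is a Lipschitz function, comparable to $|V(\sigma,\sigma z)|$ uniformly in
$\omega$. Let $\kappa$ denote the value at the fixed point $(s,y)$, which is the
smallest value on this piece of the curve. Lemma~\ref{Profile}, \eqref{Gamma}
and homogeneity give
\begin{equation}\label{ode}
 \sigma\Phi'(\sigma)\le-c_0\kappa\,\Phi(\sigma)^3+C\eps\sigma^{\mu-\frac12}
\end{equation}
wherever $\Phi>0$. At an interior zero of $\Phi$ the derivative vanishes if it
exists, so \eqref{ode} holds almost everywhere.

We integrate from $s_1=\max\{s_0,1/\kappa\}$, which lies in $[s_0,s]$ by
\eqref{kappa}. Since $|s_1z|\le s_1\kappa\le s_0$, the formula
$V=\jb y(S-D)u$ and \eqref{Gamma} show that
$\Phi(s_1)\le C\eps s_1^{\mu-1/2}$. Dropping the cubic term in \eqref{ode}, we
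obtain
$$
 |V(s,y)|\le C\Phi(s_1)+C\eps\int_{s_1}^\infty\sigma^{\mu-\frac32}d\sigma
 \le C\eps s_1^{\mu-\frac12}\le C\eps\kappa^{\frac12-\mu}.
$$
Finally, \eqref{good} gives
\begin{equation}\label{WV}
 |W|\le C(|V|+|\Gamma u|),
\end{equation}
and $|\Gamma u|\le C\eps\kappa^{1/2-\mu}$ by \eqref{Gamma} and
$s^{-1}\le\kappa$. This completes the proof of \eqref{after}.
\end{proof}

\section{Proof of the energy decay}\label{S4}

The dissipation is extracted from \eqref{ode} by an elementary lemma.

\begin{lem}\label{ODE}
Let $\lambda>0$ and $a<b$. Let $\varphi\ge0$ be Lipschitz and $h\ge0$ be
continuous on $[a,b]$, with $\varphi'\le-\lambda\varphi^3+h$ almost everywhere.
Then
$$
 \varphi(b)\le\bigl(2\lambda(b-a)\bigr)^{-1/2}+\int_a^bh(\tau)\,d\tau.
$$
\end{lem}

\begin{proof}
The function $\Psi(\tau)=\varphi(\tau)-\int_a^\tau h$ satisfies
$\Psi'\le-\lambda\varphi^3\le0$. There is nothing to prove if $\Psi(b)\le0$.
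Otherwise $0<\Psi\le\varphi$ on $[a,b]$, so that $(\Psi^{-2})'\ge2\lambda$ and
$\Psi(b)^{-2}\ge2\lambda(b-a)$.
\end{proof}

We turn to Theorem~\ref{T2}. Take $\mu=\min\{2\delta,1/4\}$, and let $\eps$ be
so small that the previous section applies with this $\mu$. By \eqref{strict},
we now have $c_0>0$.

Consider a point of $\cK$ with $s\ge s_0^2$. In view of \eqref{ode},
Lemma~\ref{ODE} applies to $\varphi(\tau)=\Phi(e^\tau)$ on
$[\frac12\log s,\log s]$ with $\lambda=c_0\kappa$. It gives
$$
 |V|\le C(\kappa\log s)^{-1/2}+C\eps s^{\frac\mu2-\frac14}.
$$
Since $\kappa\le1$, we conclude from \eqref{Gamma} and \eqref{WV} that
\begin{equation}\label{Wlog}
 |W|\le C(\kappa\log s)^{-1/2}.
\end{equation}
For $s_0\le s\le s_0^2$ this is a consequence of \eqref{after}. Now
$|\pa u|^2\le s^{-2}|W|^2=t^{-1}\kappa|W|^2$ and $2\log s\ge\log t$. So
\eqref{kappa}, \eqref{after} and \eqref{Wlog} imply
\begin{equation}\label{point}
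 |\pa u(t,x)|^2\le\frac Ct
 \min\Bigl\{\frac{\eps^2}{(t-|x|)^{2-2\mu}},\ \frac1{\log t}\Bigr\}
\end{equation}
in $\cK\cap\{s\ge s_0\}$. In the rest of $\cK$ we have $2\le t\le s_0^2$, and
\eqref{point} follows from \eqref{start}.

Put $\ell=\eps^2\log t$, and integrate \eqref{point} over $|x|\le t-1$ in polar
coordinates. With $q=t-|x|$, we find
$$
 \|u(t)\|_E^2\le C\eps^2\int_1^\infty\min\{q^{2\mu-2},\ell^{-1}\}\,dq.
$$
The integral is bounded uniformly in $\ell$. If $\ell\ge1$, splitting it at
$q=\ell^{1/2}$ shows that it is at most $\ell^{-1/2}+C\ell^{\mu-1/2}$. Hence
$$
 \|u(t)\|_E\le C\eps\,(1+\eps^2\log t)^{\frac\mu2-\frac14},\qquad t\ge s_0.
$$
Since $s_0\ge2$ and $\mu/2\le\delta$, returning to the original time variable
gives Theorem~\ref{T2}. \qed

\begin{rem}\label{uniform}
One threshold for $\eps$ serves for all $\delta$. Indeed, let $\eps$ be small
enough for the argument with $\mu=1/4$. Then $|W|\le1$ and
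$|W|\le C\kappa^{1/4}$. Taking a weighted geometric mean of the latter bound and
\eqref{Wlog}, we get $\|W(s)\|_\infty\le C(\log s)^{-1/6}$. For any
$\mu\in(0,1/2)$, the inequality \eqref{gronwall} requires only $|W|\le1$, and it
now yields
$$
 \cE(s)\le C\eps^2s^\mu\exp\bigl(C(\log s)^{5/6}\bigr)\le C'\eps^2s^{2\mu},
$$
with constants depending on $\mu$ but not on $\eps$. This is \eqref{Ebound}, and
the estimates after it use no further smallness of $\eps$.
\end{rem}

\appendix
\section{Proof of Lemma~\ref{Sob}}

Let $O_0=\{|\eta|<2\}$ and $O_j=\{1/2<|\eta|<2\}$ for $j\ge1$. The sets
$2^jO_j$ cover $\R^2$, and no point lies in more than two of them. On $2^jO_j$
we write $y=2^j\eta$ and $h_j(\eta)=h(2^j\eta)$. There $\jb y$ is comparable to
$2^j$, the measure $dy/\jb y$ is comparable to $2^jd\eta$, and
$$
 L_i=(4^{-j}+|\eta|^2)^{1/2}\pa_{\eta_i}.
$$
This coefficient, its reciprocal and their derivatives are bounded on $O_j$
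uniformly in $j$. So for each $l$ the sums $\sum_{|I|\le l}|L^Ih|$ and
$\sum_{|\alpha|\le l}|\pa_\eta^\alpha h_j|$ are pointwise comparable, uniformly
in $j$. Now \eqref{sob} follows from $H^2(O_j)\subset L^\infty(O_j)$.

For \eqref{moser} we use the Gagliardo--Nirenberg inequality \cite{Nir} on the
two domains $O_0$ and $O_1$:
$$
 \|\pa^\alpha h_j\|_{L^{2l/|\alpha|}(O_j)}
 \le C\|h_j\|_{L^\infty(O_j)}^{1-|\alpha|/l}\|h_j\|_{H^l(O_j)}^{|\alpha|/l},
 \qquad 1\le|\alpha|\le l.
$$
With $l=|\alpha_1|+\dots+|\alpha_m|\le4$, this and H\"older's inequality give
$$
 \bigl\||\pa^{\alpha_1}h_j|\cdots|\pa^{\alpha_m}h_j|\bigr\|_{L^2(O_j)}
 \le C\|h\|_\infty^{m-1}\|h_j\|_{H^4(O_j)},
$$
the case $l=0$ being trivial. Squaring, multiplying by $2^{-j}$ and summing over
$j$, we obtain \eqref{moser}. \qed

\end{document}
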